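\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\mr}{\mathbb R}
\newcommand{\mh}{\mathbb H}
\newcommand{\intR}{\int_{-\infty}^{\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\newtheorem{mycoro}[mytheo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We find a secondary term in Young's QUE theorem for the Eisenstein series on the geodesic joining $0$ and $\infty$. The remainder after this term is $O(T^{-1/6+\eps})$, and is $O(T^{-1/2+\eps})$ in mean square. As a consequence, Young's exponent $1/33$ improves to $2/21$, and his error term has exact order $T^{-1/4}$ in mean square.
\end{abstract}
\title[The error term in geodesic QUE]{The error term in the geodesic QUE theorem for Eisenstein series}
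\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\Gamma=PSL_2(\mathbb Z)$ and $E_T(z)=E(z,1/2+iT)$. Luo and Sarnak \cite{LS} proved the analog for $E_T$ of the quantum unique ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS}: on any fixed disc in $\Gamma\backslash\mh$, the mean value of $|E_T|^2$ is asymptotic to $\frac3\pi\log(1/4+T^2)$. Young \cite{Y1} considered the restriction of $E_T$ to the imaginary axis. For a smooth, compactly supported $\psi:\mr^+\to\mr$, he showed that
\begin{equation}
\label{eq:Idef}
 I(T;\psi):=\int_0^\infty|E_T(iy)|^2\psi(y)\frac{dy}{y}\sim\frac6\pi\log(1/4+T^2)\int_0^\infty\psi(y)\frac{dy}{y}.
\end{equation}
More precisely, his Theorem 6.1 gives the terms of size $1$, with an error $O(T^{-1/33+\eps})$.

Young \cite{Y2} later treated all vertical geodesics, with a logarithmic saving. Jung and Young \cite{JY} allowed the support of $\psi$ to shrink, and deduced $T^{\delta}$ sign changes on the axis for $\delta<1/51$. For even Hecke--Maass cusp forms, Sun and Zhang \cite{SZ} recently obtained the analog of \eqref{eq:Idef} with an error $O(T^{-1/4+\eps})$, assuming the generalized Lindel\"of hypothesis.

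In this paper we study the true size of the error term in \eqref{eq:Idef}. Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, write $E(z,1+s)=\frac{3}{\pi s}+a(z)+O(s)$, and set
\begin{equation}
 D_T(z)=2a(z)+\frac{12}{\pi}\re\frac{\xi'}{\xi}(1+2iT).
\end{equation}
On compact sets $D_T(z)\sim\frac3\pi\log(1/4+T^2)$. We write the main term as
\begin{equation}
\label{eq:Mdef}
 M(T;\psi)=\int_0^\infty\Big(2D_T(iy)-2(y+y^{-1})+4\re\frac{\xi(1+2iT)}{\xi(1-2iT)}\Big)\psi(y)\frac{dy}{y}.
\end{equation}
This is an explicit form of Young's main term; see Section \ref{section:conclusion}. Let $\widetilde\psi(s)=\int_0^\infty\psi(y)y^s\frac{dy}{y}$ and $\psi^*(s)=\widetilde\psi(s)+\widetilde\psi(-s)$. The secondary term is
\begin{equation}
\label{eq:Zdef}
 Z(T;\psi)=4\re\frac{1}{2\pi i}\int_{(1/2)}\psi^*(s)\frac{\xi(s)\xi(s-2iT)}{\xi(1-2iT)}ds,
\end{equation}
and we define the remainder $R(T;\psi)$ by
\begin{equation}
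 I(T;\psi)=M(T;\psi)+Z(T;\psi)+R(T;\psi).
\end{equation}

\begin{mytheo}
\label{thm:pointwise}
Suppose that a family of functions $\psi$ has support in a fixed compact subset of $\mr^+$, and that for some $1\le A\le T^{1/6}$ we have
\begin{equation}
\label{eq:psi}
 \int_0^\infty|\psi^{(j)}(y)|dy\ll_jA^{j-1},\qquad j=0,1,2,\dots.
\end{equation}
Then
\begin{equation}
\label{eq:Rbound}
 R(T;\psi)\ll T^{-1/6+\eps}.
\end{equation}
For fixed $\psi$ we have
\begin{equation}
\label{eq:221}
 I(T;\psi)=M(T;\psi)+O(T^{-2/21+\eps}).
\end{equation}
On the Lindel\"of hypothesis for $\zeta$ and for the Hecke--Maass $L$-functions of level one (uniformly in the form), one may replace $2/21$ by $1/4$.
\end{mytheo}

The uniformity in $\psi$ gives QUE on shrinking segments.

\begin{mycoro}
\label{coro:shrinking}
Fix $\delta>0$. Uniformly for $y_0$ in a fixed compact subset of $\mr^+$ and $T^{-1/6+\delta}\le\ell\le1$, we have
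\begin{equation*}
 \frac1\ell\int_{y_0}^{y_0e^\ell}|E_T(iy)|^2\frac{dy}{y}\sim\frac6\pi\log(1/4+T^2).
\end{equation*}
\end{mycoro}

A fixed segment is about $T$ wavelengths long, so square-root cancellation corresponds to an error of size $T^{-1/2}$. On average over $T$ we obtain this for the remainder, unconditionally.

\begin{mytheo}
\label{thm:meansquare}
For fixed $\psi$ we have
\begin{equation}
 \int_1^X|R(T;\psi)|^2dT\ll X^\eps.
\end{equation}
\end{mytheo}

The secondary term is much larger, and so it governs the error in \eqref{eq:221}.

\begin{mytheo}
\label{thm:variance}
Fix $\psi$, and suppose that $\psi(y)+\psi(1/y)$ is not identically zero. Then
\begin{equation}
\label{eq:variance}
 \int_1^X|I(T;\psi)-M(T;\psi)|^2dT\sim V(\psi)X^{1/2},
\end{equation}
where
\begin{equation*}
 V(\psi)=\frac{8}{\sqrt\pi}\intR|\psi^*(\tfrac12+ix)\xi(\tfrac12+ix)|^2e^{\pi x/2}\prod_p\Big(1-\frac{2\cos(x\log p)}{p^{3/2}}+\frac1{p^2}\Big)dx>0.
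\end{equation*}
Moreover,
\begin{equation}
\label{eq:omega}
 I(T;\psi)-M(T;\psi)=\Omega\big(T^{-1/4}(\log\log T)^{1/4}\big).
\end{equation}
\end{mytheo}

Remarks. If $\psi(y)+\psi(1/y)=0$ identically, then $I$, $M$ and $Z$ all vanish. Theorem \ref{thm:variance} shows that the conditional exponent $1/4$ in Theorem \ref{thm:pointwise} is best possible, and that the $\eps$ cannot be removed. Young asked for an Omega-result in the cuspidal case, after Conjecture 1.1 of \cite{Y1}, and \eqref{eq:omega} is such a result for Eisenstein series. However, $Z$ comes from the constant term of $E_T$, and has no counterpart for cusp forms.

We do not prove the exponent $1/4$ unconditionally for every $T$. As we shall see in Section \ref{section:secondary}, $Z$ is essentially $T^{-1/2}$ times a smooth sum of $n^{2iT}$ of length $\sqrt T$. By \eqref{eq:Rbound}, improving \eqref{eq:221} is equivalent to bounding this sum more sharply than follows from Bourgain's estimate $\zeta(1/2+it)\ll t^{13/84+\eps}$ \cite{Bourgain}. The exponent $1/6$ in \eqref{eq:Rbound} corresponds to the Weyl bound for $L(1/2+2iT,u_j)$ with $u_j$ a fixed cusp form.

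Young's proof expresses $I(T;\psi)$ as a fourth moment of the zeta function with large shifts, which he evaluates through a shifted divisor problem. We start from the same fourth moment, and $Z$ collects terms that he bounds by $O(T^{-1/12+\eps})$ in his Proposition 6.2. To prove Theorem \ref{thm:pointwise}, we compare the fourth moment with twice the mean of $|E_T|^2$ over a tube of width $1/K$ about the geodesic. The comparison fails only for waves that are almost tangent to the geodesic, and for these we follow Young in using the fourth moment of zeta in short intervals. The integral over the tube has a spectral expansion of length $K$, which we estimate with a mean value theorem of Jutila and Motohashi. Passing from a hypersurface to a neighborhood of it is a standard idea in the theory of quantum ergodic restriction \cite{CTZ} \cite{DZ} \cite{TZ}. The splitting into short and long shifts in \cite{SZ} plays a similar role to our tube.

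The proof of Theorem \ref{thm:meansquare} uses no spectral theory. As a function of $T$, the fourth moment is a convolution square, so its mean square can be studied by Plancherel's theorem. After an approximate functional equation, what is needed is the spacing of the rationals. This argument also gives an independent derivation of \eqref{eq:Mdef}.

\section{Notation and standard results}
Throughout, $T$ is large, and $\eps>0$ may change from line to line. An error is \emph{negligible} if it is $O(T^{-100})$. Inner products are with respect to $y^{-2}dxdy$. References to \cite{Y1} use the numbering of the first arXiv version.

\subsection{Fourier expansions}
Put $\nu_\tau=\xi(1+2i\tau)/|\xi(1+2i\tau)|$, so that $E^*_\tau=\nu_\tau E_\tau$ is real-valued. Let $U$ be either $E_\tau^*$ with $t_U=\tau>0$, or a real even Hecke--Maass cusp form $u_j$ of norm $1$ with spectral parameter $t_U=t_j$. Then
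\begin{equation}
\label{eq:Fourier}
 U(z)=c_U(y)+4\beta_Ue^{\pi t_U/2}\sum_{n\ge1}\lambda_U(n)\sqrt yK_{it_U}(2\pi ny)\cos(2\pi nx),
\end{equation}
and we set $L(s,U)=\sum_n\lambda_U(n)n^{-s}$. For cusp forms $c_U=0$. For $U=E_\tau^*$ we have $L(s,U)=\zeta(s+i\tau)\zeta(s-i\tau)$, $c_U(y)=2\re(\nu_\tau y^{1/2+i\tau})$, and
\begin{equation}
\label{eq:beta}
 \beta_U=\frac{e^{-\pi\tau/2}}{|\xi(1+2i\tau)|},\qquad\beta_U^2=\frac{1+e^{-2\pi\tau}}{2|\zeta(1+2i\tau)|^2}.
\end{equation}
In all cases $\beta_U\ll(1+t_U)^\eps$; for cusp forms this is due to Hoffstein and Lockhart \cite{HL}. We abbreviate
\begin{equation*}
 \int F(U)dU=\sum_{u_j\text{ even}}F(u_j)+\frac1{2\pi}\int_0^\infty F(E_\tau^*)d\tau.
\end{equation*}

\subsection{Mean values}
In order to treat the unconditional and conditional statements together, we put $B=T^{1/3}$ in general, and $B=1$ when the Lindel\"of hypothesis is assumed.

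\begin{mylemma}
For $1\le\Delta,Y\le T$ we have
\begin{align}
\label{eq:mv1}
 \int_{|t-T|\le\Delta}|L(\tfrac12+it,E_T^*)|^2dt&\ll(\Delta+\Delta^{1/2}B)T^\eps,\\
\label{eq:mv2}
 \int_{t_U\le Y}|L(\tfrac12+2iT,U)|^2dU&\ll(Y^2+B^2)T^\eps,\\
\label{eq:mv3}
 \int_{Y<t_U\le2Y}|L(\tfrac12+it,U)|^4dU&\ll Y^{2+\eps}\qquad(|t|\le Y/2).
\end{align}
\end{mylemma}
\begin{proof}
The conditional versions are immediate. Iwaniec \cite{Iw1} showed that
\begin{equation*}
 \int_X^{X+H}|\zeta(\tfrac12+it)|^4dt\ll(H+X^{2/3})(XH)^\eps\qquad(X,H\ge1).
\end{equation*}
With Cauchy's inequality, this gives \eqref{eq:mv1} and the continuous part of \eqref{eq:mv2}. With the convexity bound it gives the continuous part of \eqref{eq:mv3}. The discrete part of \eqref{eq:mv3} is the standard consequence of the approximate functional equation and the spectral large sieve \cite{DI}. Finally, Theorem 2 of Jutila and Motohashi \cite{JM} (see also \cite{Jutila}) states that
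\begin{equation*}
 \sum_{Y\le t_j\le Y+G}\frac{|L(\frac12+it,u_j)|^2}{L(1,\mathrm{sym}^2u_j)}\ll(GY+t^{2/3})^{1+\eps}\qquad(1\le G\le Y,\ t\ge0).
\end{equation*}
Since $L(1,\mathrm{sym}^2u_j)\ll t_j^\eps$, this gives the discrete part of \eqref{eq:mv2}.
\end{proof}

\subsection{The regularized Plancherel formula}
Let $\phi$ be real, smooth and compactly supported on $\Gamma\backslash\mh$. We quote from Section 5.3 of \cite{Y1}, which is based on work of Zagier \cite{Zagier} and Michel and Venkatesh \cite{MV}, the formula
\begin{equation}
\label{eq:Plancherel}
 \langle|E_T|^2,\phi\rangle=\langle D_T,\phi\rangle+2\re\langle\nu_T^2E(\cdot,1+2iT),\phi\rangle+\int\langle|E_T|^2,U\rangle\langle U,\phi\rangle dU.
\end{equation}
Here $\langle|E_T|^2,U\rangle$ is regularized when $U$ is an Eisenstein series. These coefficients are given explicitly in Sections 5.1 and 5.3 of \cite{Y1}. They are bounded by a polynomial in $T$ and $t_U$, and for $t_U\le T$ they satisfy
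\begin{equation}
\label{eq:triple}
 \langle|E_T|^2,U\rangle\ll T^{-1/2+\eps}(1+t_U)^{-1/2}|L(\tfrac12,U)L(\tfrac12+2iT,U)|.
\end{equation}

\section{The asymptotic formula}
Here we prove Theorem \ref{thm:pointwise} and Corollary \ref{coro:shrinking}. In Sections \ref{section:separation} and \ref{section:transversal} we expand $U$ near the geodesic. We pass from the geodesic to a tube in Section \ref{section:tube}, and evaluate the integral over the tube in Section \ref{section:spectral}.

\subsection{Separation of variables}
\label{section:separation}
Write $z=\rho(\tanh r+i\sech r)$ with $\rho>0$ and $r\in\mr$, so that the imaginary axis is $r=0$. The area element is $\cosh r\,dr\,d\rho/\rho$, and the Laplacian is
\begin{equation}
\label{eq:Laplacian}
 \partial_r^2+\tanh r\,\partial_r+\sech^2r\,(\rho\partial_\rho)^2.
\end{equation}
In this subsection and the next, $U$ is any of the forms in \eqref{eq:Fourier} with $\tau=t_U\ge1$. Define
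\begin{equation}
\label{eq:gdef}
 g_t(r)=4e^{\pi\tau/2}(\cosh r)^{it}\int_0^\infty K_{i\tau}(2\pi y)\cos(2\pi y\sinh r)y^{-1/2+it}dy.
\end{equation}
This is the Mellin transform in $\rho$, at $it$, of the eigenfunction $4e^{\pi\tau/2}\sqrt yK_{i\tau}(2\pi y)\cos(2\pi x)$. By (6.561.16) of \cite{GR},
\begin{equation}
\label{eq:g0}
 g_t(0)=e^{\pi\tau/2}\pi^{-1/2-it}\,\Gamma\Big(\frac{\frac12+it+i\tau}{2}\Big)\Gamma\Big(\frac{\frac12+it-i\tau}{2}\Big),
\end{equation}
so Stirling's formula gives
\begin{equation}
\label{eq:g0bound}
 |g_t(0)|^2\ll(1+|t-\tau|)^{-1/2}(1+|t+\tau|)^{-1/2}e^{-\pi\max(0,|t|-\tau)}.
\end{equation}

\begin{mylemma}
\label{lemma:expansion}
We have $U=C+U_0$, where $C(\rho,r)=c_U(\rho\sech r)+c_U(\rho^{-1}\sech r)$ and
\begin{equation}
\label{eq:U0}
 U_0(\rho,r)=\frac{\beta_U}{2\pi}\intR L(\tfrac12+it,U)g_t(r)\rho^{-it}dt.
\end{equation}
\end{mylemma}
\begin{proof}
Fix $r$. By \eqref{eq:Fourier} and Mellin inversion, $U-c_U(y)$ is given by the integral \eqref{eq:U0} taken along the line $\re(it)=1$. Move to the line $\re(it)=0$. For cusp forms there are no poles. For Eisenstein series the residues form a linear combination of $\rho^{-1/2\pm i\tau}$. Since $U$ is invariant under $z\mapsto1/\overline z$, which replaces $\rho$ by $1/\rho$, we have $U-c_U(y)=c_U(\rho^{-1}\sech r)+O(1)$ as $\rho\to0$. As $U_0$ is bounded in $\rho$, the sum of the residues must be $c_U(\rho^{-1}\sech r)$.
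\end{proof}

\subsection{Analysis of the transversal functions}
\label{section:transversal}
By \eqref{eq:Laplacian}, the even function $w(r)=(\cosh r)^{1/2}g_t(r)/g_t(0)$ satisfies
\begin{equation}
\label{eq:ODE}
 w''+q_tw=0,\qquad w(0)=1,\qquad q_t(r)=\tau^2-(t^2+\tfrac14)\sech^2r.
\end{equation}
In particular $w$ is real.

\begin{mylemma}
\label{lemma:g}
Let $t\in\mr$.
\begin{enumerate}
\item We have $\int_{-1}^1|g_t(r)|^2dr\ll\tau^{-1+\eps}$.
\item Suppose $|t|\le\tau-1$, and put $N=(\tau^2-t^2)^{1/2}$ and $\Theta_t(r)=\int_0^r\sqrt{q_t}$. Then for $|r|\le1$ we have $|g_t(r)|\le|g_t(0)|$ and
\begin{equation*}
 g_t(r)=g_t(0)\big(\cos\Theta_t(r)+O(\tau^2r^2/N^2)\big).
\end{equation*}
\item If $K\ge10$ and $|t|\ge\tau(1+5K^{-2})$, then $\int_{|r|\le1/K}|g_t(r)|^2dr\ll e^{-|t|/K^2}$.
\end{enumerate}
\end{mylemma}
\begin{proof}
By (6.576.4) of \cite{GR} and Stirling's formula,
\begin{equation*}
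 e^{\pi\tau}\int_0^\infty K_{i\tau}(2\pi y)^2y^\eps\frac{dy}{y}\ll\tau^{-1+\eps}.
\end{equation*}
Part (1) follows by applying Cauchy's inequality to the range $y\le1$ of \eqref{eq:gdef}, and Plancherel's theorem in the variable $\sinh r$ to the range $y>1$.

In part (2), $q=q_t$ is increasing for $r\ge0$, and $q(0)=N^2-\frac14\asymp N^2$. Write $w=b\cos\theta$ and $w'=-b\sqrt q\sin\theta$, with $b(0)=1$ and $\theta(0)=0$. Then \eqref{eq:ODE} becomes
\begin{equation*}
 \frac{b'}{b}=-\frac{q'}{2q}\sin^2\theta,\qquad\theta'=\sqrt q-\frac{q'}{2q}\sin\theta\cos\theta.
\end{equation*}
Thus $b\le1$. Also $\log b$ and $\theta-\Theta_t$ are both $\ll\log(q(r)/q(0))\ll\tau^2r^2/N^2$, which gives (2).

In part (3) we have $\tau^2\le t^2(1-8K^{-2})$, so $-q_t(r)\ge4t^2/K^2$ for $|r|\le2/K$. Hence $w$ is positive and increasing on $[0,2/K]$, and $w(r+1/K)\ge w(r)\cosh(2t/K^2)$ for $0\le r\le1/K$. Now apply (1).
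\end{proof}

\subsection{Reduction to a tube}
\label{section:tube}
Now take $U=E_T^*$, and let $\psi$ be as in Theorem \ref{thm:pointwise}. In any fixed vertical strip, \eqref{eq:psi} gives
\begin{equation}
\label{eq:psitilde}
 \widetilde\psi(s)\ll_jA^{-1}(1+|s|/A)^{-j}.
\end{equation}
Squaring out the definition of $C$, we find
\begin{equation}
\label{eq:Csquared}
 C(\rho,r)^2=2(\rho+\rho^{-1})\sech r+4\re\big(\nu_T^2(\sech r)^{1+2iT}\big)+\dots,
\end{equation}
where each omitted term has a factor $\rho^{\pm2iT}$, and so has a negligible integral against $\psi(\rho)$. By \eqref{eq:beta} and \eqref{eq:g0},
\begin{equation}
\label{eq:U0axis}
 U_0(y,0)=\frac{1}{2\pi|\xi(1+2iT)|}\intR\Xi(T+t)\Xi(T-t)y^{-it}dt,
\end{equation}
where $\Xi(t)=\xi(\frac12+it)$ is real and even. Since $C(y,0)=2\re\nu_T(y^{1/2+iT}+y^{-1/2-iT})$, the substitution $s=\frac12+i(T-t)$ shows that
\begin{equation*}
 2\int_0^\infty C(y,0)U_0(y,0)\psi(y)\frac{dy}{y}=Z(T;\psi).
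\end{equation*}
Note that $\psi^*(1)=\int_0^\infty(y+y^{-1})\psi(y)\frac{dy}{y}$. Expanding $(C+U_0)^2$ in \eqref{eq:Idef}, we therefore obtain
\begin{equation}
\label{eq:RJ}
 R(T;\psi)=J(T)-2\int_0^\infty D_T(iy)\psi(y)\frac{dy}{y}+4\psi^*(1)+O(T^{-100}),
\end{equation}
where
\begin{equation}
\label{eq:Jdef}
 J(T)=\int_0^\infty U_0(y,0)^2\psi(y)\frac{dy}{y}.
\end{equation}

Fix an even smooth $\eta\ge0$ with support in $[-1,1]$ and integral $1$. Let $T^{1/4}\le K\le T^{1/3}$ and $\eta_K(r)=K\eta(Kr)$. Let $\phi$ be the sum of the $\Gamma$-translates of $\psi(\rho)\eta_K(r)\sech r$, so that for $\Gamma$-invariant $F$,
\begin{equation}
\label{eq:unfold}
 \langle F,\phi\rangle=\intR\int_0^\infty F(\rho,r)\psi(\rho)\eta_K(r)\frac{d\rho}{\rho}dr.
\end{equation}
Finally, put
\begin{equation*}
 \mathcal E=\Big(\frac AK+\frac{K+B}{T^{1/2}}\Big)T^\eps.
\end{equation*}

\begin{myprop}
\label{prop:tube}
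We have $J(T)=2\langle|E_T|^2,\phi\rangle-4\psi^*(1)+O(\mathcal E)$.
\end{myprop}
\begin{proof}
Insert $F=(C+U_0)^2$ into \eqref{eq:unfold}, and write $L(t)=L(\frac12+it,E_T^*)$. Note that $|L(t)|$ is even. By the second derivative test, $\int(\sech r)^{1+2iT}\eta_K(r)dr\ll KT^{-1/2}$. Hence \eqref{eq:Csquared} shows that $C^2$ contributes $2\psi^*(1)+O(\mathcal E)$.

Part (1) of Lemma \ref{lemma:g} gives
\begin{equation}
\label{eq:gtube}
 \int|g_t(r)|^2\eta_K(r)dr\ll KT^{-1+\eps}.
\end{equation}
Using this with \eqref{eq:psitilde} and \eqref{eq:mv1}, we see that $2CU_0$ contributes
\begin{equation*}
 \ll\Big(\frac KT\Big)^{1/2}\frac{T^\eps}{A}\int_{|t-T|\le AT^\eps}|L(t)|dt+T^{-100}\ll\Big(\frac{KB}{T}\Big)^{1/2}T^\eps\ll\mathcal E.
\end{equation*}

It remains to show that the contribution $J_K$ of $U_0^2$ satisfies $J(T)-2J_K\ll\mathcal E$. Since $U_0$ is real, we have
\begin{equation}
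\label{eq:difference}
 J(T)-2J_K=\frac{\beta_U^2}{4\pi^2}\intR\intR L(t)\overline{L(t')}\,\widetilde\psi(i(t'-t))\,\mathcal K(t,t')\,dt\,dt',
\end{equation}
where
\begin{equation*}
 \mathcal K(t,t')=g_t(0)\overline{g_{t'}(0)}-2\int g_t(r)\overline{g_{t'}(r)}\eta_K(r)dr.
\end{equation*}
Let $\Delta_0=5T/K^2$. By \eqref{eq:psitilde}, \eqref{eq:g0bound} and part (3) of Lemma \ref{lemma:g}, we may assume $|t|,|t'|\le T+\Delta_0$ and $|t-t'|\le AT^\eps$, with a negligible error. Observe that $AT^\eps=o(\Delta_0)$. We claim that in this range
\begin{equation}
\label{eq:kernel}
 \mathcal K(t,t')\ll T^\eps\sqrt{m(t)m(t')},\qquad m(t)=\min\Big(\frac{1}{\sqrt{T\Delta}},\frac{A}{K\Delta}\Big),\quad\Delta=1+\big|T-|t|\big|.
\end{equation}
When $\Delta\ll\Delta_0$ we have $m(t)\asymp(T\Delta)^{-1/2}\gg K/T$. Thus for $|t|\ge T-\Delta_0$ the claim follows from \eqref{eq:g0bound}, \eqref{eq:gtube} and Cauchy's inequality.

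For $|t|<T-\Delta_0$ we use part (2) of Lemma \ref{lemma:g}. For both $t$ and $t'$ we have $N\asymp\sqrt{T\Delta}\gg T/K$, and $g_t(0)\overline{g_{t'}(0)}\ll1/N$. In particular $\mathcal K(t,t')\ll1/N$. On the support of $\eta_K$ we have $\Theta_t-\Theta_{t'}\ll|t-t'|T/(KN)$. Integration by parts gives $\int\cos(2\Theta_t)\eta_K\ll K/N$, because $\Theta_t'\gg N$ and $\Theta_t'$ is monotonic on each side of $0$. Since $1-2\cos^2\Theta_t=-\cos2\Theta_t$, we obtain
\begin{equation*}
 \mathcal K(t,t')\ll\frac1N\Big(\frac{T^2}{K^2N^2}+\frac{AT^{1+\eps}}{KN}+\frac KN\Big)\ll\frac{AT^\eps}{K\Delta}.
\end{equation*}
This proves \eqref{eq:kernel}.

Since $\int|\widetilde\psi(it)|dt\ll1$, it follows that \eqref{eq:difference} is $\ll T^\eps\int_0^{T+\Delta_0}|L(t)|^2m(t)dt+T^{-100}$. By \eqref{eq:mv1}, each dyadic range of $\Delta$ contributes
\begin{equation*}
 \ll T^\eps\Big(\frac{A}{K\Delta}\cdot\Delta+\frac{1}{\sqrt{T\Delta}}\cdot\Delta^{1/2}B\Big)\ll\mathcal E.\qedhere
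\end{equation*}
\end{proof}

\subsection{The spectral expansion}
\label{section:spectral}
\begin{myprop}
\label{prop:spectral}
We have $\langle|E_T|^2,\phi\rangle=\int_0^\infty D_T(iy)\psi(y)\frac{dy}{y}+O(\mathcal E)$.
\end{myprop}
\begin{proof}
We apply \eqref{eq:Plancherel}. The derivatives of $D_T(z)$ in $z$ do not depend on $T$, so $\langle D_T,\phi\rangle$ gives the main term with an error $O(1/K)$. The function $\phi$ has support in a fixed compact set, and applying the Laplacian to it $k$ times gives a function that is $O_k(K^{2k+1})$. By self-adjointness, the second term of \eqref{eq:Plancherel} is negligible, and so is the contribution of $t_U>KT^\eps$.

Consider next $t_U\le AT^\eps$. We have $\|\phi\|_1\ll1/A$, and $\int_{t_U\le Y}|U(z)|^2dU\ll Y^2$ on compact sets for $Y\ge1$ (Proposition 7.2 of \cite{Iw2}). Hence
\begin{equation*}
 \int_{t_U\le AT^\eps}|\langle U,\phi\rangle|^2dU\ll T^{\eps}.
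\end{equation*}
We use the convexity bound $L(\frac12,U)\ll(1+t_U)^{1/2+\eps}$ in \eqref{eq:triple}. By Cauchy's inequality and \eqref{eq:mv2}, this range contributes $\ll(A+B)T^{-1/2+\eps}\ll\mathcal E$.

Finally, suppose $Y<t_U\le2Y$ with $AT^\eps\le Y\le KT^\eps$. Insert Lemma \ref{lemma:expansion} into \eqref{eq:unfold}. By \eqref{eq:psitilde} and part (1) of Lemma \ref{lemma:g}, the term $C$ and the range $|t|>Y/2$ are negligible. For $|t|\le Y/2$, part (2) gives $|g_t(r)|\le|g_t(0)|\ll Y^{-1/2}$. Therefore
\begin{equation*}
 \langle U,\phi\rangle\ll Y^{-1/2}T^\eps\int_{|t|\le Y/2}|\widetilde\psi(-it)L(\tfrac12+it,U)|dt+T^{-100}.
\end{equation*}
By \eqref{eq:triple}, and up to a very small error, the contribution of these $U$ is
\begin{equation*}
 \ll\frac{T^\eps}{T^{1/2}Y}\max_{|t|\le Y/2}\int_{Y<t_U\le2Y}|L(\tfrac12,U)L(\tfrac12+it,U)L(\tfrac12+2iT,U)|dU.
\end{equation*}
H\"older's inequality with exponents $4,4,2$, together with \eqref{eq:mv2} and \eqref{eq:mv3}, bounds this by $(Y+B)T^{-1/2+\eps}\ll\mathcal E$.
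\end{proof}

\subsection{Conclusion}
\label{section:conclusion}
By \eqref{eq:RJ} and Propositions \ref{prop:tube} and \ref{prop:spectral}, we have $R(T;\psi)\ll\mathcal E$. The choice $K=T^{1/3}$ gives \eqref{eq:Rbound}. If $A=B=1$, the choice $K=T^{1/4}$ gives $R(T;\psi)\ll T^{-1/4+\eps}$. By Stirling's formula and \eqref{eq:psitilde},
\begin{equation}
\label{eq:Zbound}
 Z(T;\psi)\ll\frac{T^{-1/4+\eps}}{A}\int_{|x|\le AT^\eps}\frac{|\zeta(\frac12+ix)\zeta(\frac12+ix-2iT)|}{(1+|x|)^{1/4}}dx+T^{-100}.
\end{equation}
For $A=1$ this is $O(T^{-2/21+\eps})$ by Bourgain's bound, since $\frac14-\frac{13}{84}=\frac2{21}$. On the Lindel\"of hypothesis it is $O(T^{-1/4+\eps})$. This proves Theorem \ref{thm:pointwise}.

For general $A$, Cauchy's inequality and \eqref{eq:mv1} show that \eqref{eq:Zbound} is $\ll A^{-1/2}T^{-1/12+\eps}$. Thus $Z+R=o(1/A)$ for $A\le T^{1/6-\delta}$. Corollary \ref{coro:shrinking} follows by taking $A=1/\ell$ and $\psi(y)=\psi_0(A\log(y/y_0))$, where $\psi_0$ runs over fixed smooth majorants and minorants of the characteristic function of $[0,1]$.

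We close by comparing $M(T;\psi)$ with the main term in Theorem 6.1 of \cite{Y1}, for $\psi(y)=\psi(1/y)$. That main term involves the inner product of $|E_T|^2$ with an incomplete Eisenstein series. Evaluating this by \eqref{eq:Plancherel} and using Kronecker's limit formula, one finds\footnote{In the definition of the constant $c$ there, $y^{1/2}|\eta(z)|^2$ should be replaced by its square.} that the two main terms differ by
\begin{equation*}
 \ll T^{-1/2+\eps}\int_0^{T^\eps}|L(\tfrac12+2iT,E_\tau^*)|d\tau+T^{-100}.
\end{equation*}
This is $O(T^{-1/6+\eps})$, and is $O(T^{-1/2+\eps})$ in mean square. Hence our results for fixed $\psi$ hold with either main term.

\section{The remainder in mean square}
In this section we prove Theorem \ref{thm:meansquare}. Let $\psi$ be fixed and $X\le T\le2X$, with $X$ large. We write $f\approx g$ to mean $\int_X^{2X}|f(T)-g(T)|^2dT\ll X^\eps$. By \eqref{eq:RJ}, it suffices to prove the following.

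\begin{myprop}
\label{prop:J}
We have $J(T)\approx2\int_0^\infty D_T(iy)\psi(y)\frac{dy}{y}-4\psi^*(1)$.
\end{myprop}

\subsection{Reduction to a convolution}
For real $v$ and $x$, define
\begin{equation*}
 P_v(x)=e^{\pi x/2}\,\Xi(x+v)\,\Xi(x-v).
\end{equation*}
Insert \eqref{eq:U0axis} and its conjugate, with variables $t$ and $t'$, into \eqref{eq:Jdef}. Putting $T+t=x+v$ and $T+t'=x-v$, we obtain the exact formula
\begin{equation}
\label{eq:convolution}
 J(T)=\frac{\beta_U^2}{2\pi^2}\intR\widetilde\psi(-2iv)\,(P_v*P_v)(2T)\,dv,
\end{equation}
where $U=E_T^*$ and $*$ denotes additive convolution. We may restrict to $0<|v|\le X^\eps$ with a negligible error. All estimates below are uniform for such $v$.

Next we need an approximate functional equation. Let
\begin{equation*}
 k(w)=\frac{e^{(w-iv)^2}}{w-iv}+\frac{e^{(w+iv)^2}}{w+iv},\qquad\Lambda_x(w)=\xi(\tfrac12+w+ix)\xi(\tfrac12+w-ix).
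\end{equation*}
Then $k$ is odd, $\Lambda_x$ is even, and $P_v(x)=e^{\pi x/2}\Lambda_x(iv)$. The residue theorem gives, for $x\ne0$,
\begin{equation}
\label{eq:AFE}
 \Lambda_x(iv)=\frac1{2\pi i}\int_{(1/2+\eps)}\Lambda_x(w)k(w)dw-\sum_\pm\xi(1\pm2ix)k(\tfrac12\pm ix).
\end{equation}
For large positive $x$ and $|w|\le x^{1/3}$, Stirling's formula shows that the gamma factors of $\Lambda_x(w)$, multiplied by $e^{\pi x/2}$, equal $2(x/2\pi)^{w-1/2}(1+O(|w|^2/x))$. Accordingly, let $Q(x)=0$ for $x\le0$, and for $x>0$ let
\begin{equation}
\label{eq:Qdef}
 Q(x)=\frac{2}{2\pi i}\int_{(1/2+\eps)}\zeta(\tfrac12+w+ix)\zeta(\tfrac12+w-ix)\Big(\frac{x}{2\pi}\Big)^{w-1/2}k(w)dw.
\end{equation}
Then $P_v(x)-Q(x)\ll X^\eps(1+x)^{-1+\eps}$ for $x>0$. This follows from \eqref{eq:AFE} for $x\ge(2+|v|)^4$, and for smaller $x$ both functions are $O(X^\eps)$. For $x\le0$ we have $P_v(x)\ll X^\eps e^{-|x|}$.

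Write $f_X(x)=f(x)e^{-x/X}$, and note that $(f*g)_X=f_X*g_X$. By the above, $(P_v-Q)_X$ has $L^1$ and $L^2$ norms $O(X^\eps)$. Stirling's formula and the fourth moment of zeta give $\|(P_v)_X\|_2\ll X^\eps$. Since $P_v*P_v-Q*Q=(P_v-Q)*(P_v+Q)$ and $\|f*g\|_2\le\|f\|_1\|g\|_2$, we conclude that
\begin{equation}
\label{eq:PQ}
 (P_v*P_v)(2T)\approx(Q*Q)(2T).
\end{equation}

For a positive rational $\alpha=m/n$ in lowest terms, put $h(\alpha)=mn$. For $\re(s)>1$ we have
\begin{equation}
\label{eq:rationals}
 \zeta(s+ix)\zeta(s-ix)=\zeta(2s)\sum_\alpha\alpha^{ix}h(\alpha)^{-s}.
\end{equation}
Hence $Q=\sum_\alpha Q_\alpha$, where $Q_\alpha$ vanishes for $x\le0$, and for $x>0$ and any $\sigma>0$,
\begin{equation}
\label{eq:Qalpha}
 Q_\alpha(x)=\frac{2\alpha^{ix}}{2\pi i}\int_{(\sigma)}h(\alpha)^{-1/2-w}\Big(\frac{x}{2\pi}\Big)^{w-1/2}\zeta(1+2w)k(w)dw.
\end{equation}
Taking $\sigma=1$ shows that $\sum_\alpha(Q_\alpha)_X$ converges absolutely in both $L^1$ and $L^2$. We may therefore write
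\begin{equation*}
 Q*Q=\mathcal D+\mathcal O,\qquad\mathcal D=\sum_\alpha Q_\alpha*Q_\alpha,\qquad\mathcal O=\sum_{\alpha\ne\alpha'}Q_\alpha*Q_{\alpha'}.
\end{equation*}

\subsection{The off-diagonal terms}
\begin{mylemma}
\label{lemma:offdiagonal}
We have $\mathcal O(2T)\approx0$.
\end{mylemma}
\begin{proof}
Let $F_\alpha(\omega)=\int(Q_\alpha)_X(x)e^{-i\omega x}dx$. By \eqref{eq:Qalpha},
\begin{equation*}
 F_\alpha(\omega)=\frac{2}{2\pi i}\int_{(\sigma)}(2\pi)^{1/2-w}\Gamma(w+\tfrac12)\,p^{-w-1/2}\zeta(1+2w)k(w)dw,
\end{equation*}
where $p=h(\alpha)(X^{-1}+i(\omega-\log\alpha))$. Since $|\arg p|<\pi/2$, the decay of the gamma function compensates for the exponential growth of $p^{-w}$. Taking $\sigma=\eps$ or $\sigma=3$, we obtain
\begin{equation}
\label{eq:Fbound}
 |F_\alpha(\omega)|^2\ll X^\eps\delta_\alpha^{-1}(1+\delta_\alpha)^{-6},\qquad\delta_\alpha=h(\alpha)(X^{-1}+|\omega-\log\alpha|).
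\end{equation}

Distinct positive integers satisfy $|\log(m/n)|\ge\frac12(mn)^{-1/2}$. Consequently, the numbers $\log\alpha$ with $h(\alpha)<2H$ are spaced at least $1/(4H)$ apart. There are $O(H\log2H)$ of them. The terms with $H\le h(\alpha)<2H$ therefore contribute $O((1+H/X)^{-2})$ to $\sum_\alpha(1+\delta_\alpha)^{-3}$, so the whole sum is $O(\log X)$, uniformly in $\omega$. By Cauchy's inequality and \eqref{eq:Fbound},
\begin{equation}
\label{eq:CS}
 \Big|\sum_{\alpha\ne\alpha'}F_\alpha(\omega)F_{\alpha'}(\omega)\Big|^2\ll X^\eps\sum_{\substack{\alpha\ne\alpha'\\h(\alpha)\le h(\alpha')}}\frac{(1+h(\alpha')/X)^{-3}}{\delta_\alpha\delta_{\alpha'}}.
\end{equation}
A direct estimation gives
\begin{equation*}
 \intR\frac{d\omega}{\delta_\alpha\delta_{\alpha'}}\ll\frac{\log(2+X|\log(\alpha/\alpha')|)}{h(\alpha)h(\alpha')|\log(\alpha/\alpha')|}.
\end{equation*}
Consider the terms with $H\le h(\alpha')<2H$. For each $\alpha$ with $h(\alpha)<2H$, the spacing property shows that $\sum_{\alpha'\ne\alpha}|\log(\alpha/\alpha')|^{-1}\ll H\log2H$. Also $\sum_{h(\alpha)<2H}h(\alpha)^{-1}\ll(\log2H)^2$. Thus these terms contribute $O((XH)^\eps(1+H/X)^{-3})$ to the integral of \eqref{eq:CS}. Summing over dyadic $H$ and applying Plancherel's theorem gives $\|\mathcal O_X\|_2\ll X^\eps$, as required.
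\end{proof}

\subsection{The main term}
We compute $Q_\alpha*Q_\alpha$ from \eqref{eq:Qalpha} by the beta integral, calling $s$ the sum of the two variables of integration. Summing over $\alpha$ with \eqref{eq:rationals}, we obtain
\begin{equation}
\label{eq:diagonal}
 \mathcal D(2T)=\frac{8\pi}{2\pi i}\int_{(2)}\Big(\frac T\pi\Big)^s\frac{\zeta(1+s+2iT)\zeta(1+s-2iT)}{\xi(2+2s)}S(s)ds,
\end{equation}
where
\begin{equation*}
 S(s)=\frac1{2\pi i}\int_{(1)}G(w)G(s-w)dw,\qquad G(w)=\xi(1+2w)k(w).
\end{equation*}
Since $k(0)=0$, the only poles of $G$ in $\re(w)>-1/2$ are at $w=\pm iv$, with residues $\xi(1\pm2iv)$. Hence
\begin{equation}
\label{eq:Scontinuation}
 S(s)=\sum_\pm\xi(1\pm2iv)G(s\mp iv)+\frac1{2\pi i}\int_{(-1/2+\eps/2)}G(w)G(s-w)dw.
\end{equation}
This continues $S$ to $\re(s)\ge-1/2+\eps$. Its poles there are simple, with residue $2\xi(1+2iv)\xi(1-2iv)$ at $s=0$, and residue $\xi(1\pm2iv)^2$ at $s=\pm2iv$.

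We move the contour in \eqref{eq:diagonal} to $\re(s)=-1/2+\eps$. On this line, Stirling's formula shows that $S(s)/\xi(2+2s)$ is $O(X^\eps)$, and that it decays rapidly for $|s|\ge3X^\eps$. These bounds are uniform as $v\to0$, because the poles at $v=0$ of the two terms in the sum in \eqref{eq:Scontinuation} cancel. The residues at $s=\pm2iT$ are negligible, and the new integral is
\begin{equation}
\label{eq:shifted}
 \ll X^{-1/2+\eps}\int_{|t|\le3X^\eps}|\zeta(\tfrac12+\eps+it+2iT)\zeta(\tfrac12+\eps+it-2iT)|dt+X^{-100}.
\end{equation}
By the fourth moment of zeta, \eqref{eq:shifted} is $\approx0$. Therefore $\mathcal D(2T)\approx8\pi|\zeta(1+2iT)|^2\mathcal M(2iv)$, where
\begin{equation*}
 \mathcal M(s)=\frac{2\xi(1+s)\xi(1-s)}{\xi(2)}+\mathcal M_0(s)+\mathcal M_0(-s)
\end{equation*}
and
\begin{equation*}
 \mathcal M_0(s)=\Big(\frac T\pi\Big)^s\frac{\zeta(1+s+2iT)\zeta(1+s-2iT)}{|\zeta(1+2iT)|^2}\frac{\xi(1+s)^2}{\xi(2+2s)}.
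\end{equation*}
The function $\mathcal M$ is even, and is holomorphic at $s=0$. Combining this with \eqref{eq:beta}, \eqref{eq:convolution}, \eqref{eq:PQ} and Lemma \ref{lemma:offdiagonal}, we arrive at
\begin{equation}
\label{eq:JM}
 J(T)\approx\frac1{2\pi i}\int_{(0)}\psi^*(s)\mathcal M(s)ds.
\end{equation}
Here the contour is truncated at height $2X^\eps$. By the decay of $\psi^*$, horizontal segments at this height are negligible.

The rest of the calculation is like the one in Section 6.2 of \cite{Y1}. Move the contour to $\re(s)=\eps$ and separate the three terms of $\mathcal M$. For $\mathcal M_0(-s)$ we move further to $\re(s)=1/2-\eps$, and for $\mathcal M_0(s)$ we move to $\re(s)=-1/2+\eps$. Both new integrals satisfy the bound \eqref{eq:shifted}. Write $\xi(1+s)=s^{-1}+\gamma_0+O(s)$, and recall $\xi(2)=\pi/6$. By Stirling's formula, the residue of $\psi^*(s)\mathcal M_0(s)$ at $s=0$ is $\psi^*(0)d_T+O(1/T)$, where
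\begin{equation*}
 d_T=\frac{12}{\pi}\Big(\re\frac{\xi'}{\xi}(1+2iT)+\gamma_0-\frac{\xi'}{\xi}(2)\Big).
\end{equation*}
The function $f(y)=\frac{12}{\pi}\sum_{n\ge1}\sigma_{-1}(n)e^{-2\pi ny}$ has Mellin transform $\xi(1+s)\xi(1-s)/\xi(2)$ for $\re(s)>1$. For the first term of $\mathcal M$ we therefore move to $\re(s)=2$, crossing a pole at $s=1$. In all, \eqref{eq:JM} becomes
\begin{equation}
\label{eq:Jfinal}
 J(T)\approx2\int_0^\infty\big(d_T+f(y)+f(1/y)\big)\psi(y)\frac{dy}{y}-2\psi^*(1).
\end{equation}
On the other hand, the Fourier expansion of $E(z,s)$ near $s=1$ gives
\begin{equation*}
 D_T(iy)=d_T+2y-\tfrac6\pi\log y+2f(y).
\end{equation*}
Averaging this with the same formula for $D_T(i/y)=D_T(iy)$, we get $D_T(iy)=d_T+y+y^{-1}+f(y)+f(1/y)$. Inserting this into \eqref{eq:Jfinal} proves Proposition \ref{prop:J}, and hence Theorem \ref{thm:meansquare}.

\section{The secondary term}
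\label{section:secondary}
Here we prove Theorem \ref{thm:variance}. By Theorem \ref{thm:meansquare}, it suffices to study $Z(T;\psi)$. In this section $X/2\le T\le3X$, and $\|\cdot\|_p$ is the $L^p$ norm on this interval with respect to $dT/X$.

\subsection{Approximation by a Dirichlet polynomial}
Put $N=\sqrt{T/\pi}$ and
\begin{equation*}
 \kappa(s)=\psi^*(s)\xi(s)e^{-\pi i(s-1)/4},\qquad W(y)=\frac1{2\pi i}\int_{(1/2)}\kappa(s)y^{-s}ds.
\end{equation*}
In the strip $0<\re(s)<1$ the function $\kappa$ is holomorphic and decays rapidly, so
\begin{equation}
\label{eq:Wbound}
 y^jW^{(j)}(y)\ll_j\min(y^{-1/4},y^{-3/4}).
\end{equation}
By Stirling's formula applied to \eqref{eq:Zdef},
\begin{equation*}
 Z(T;\psi)=4\re\frac{1}{\zeta(1-2iT)}\frac1{2\pi i}\int_{(1/2)}\kappa(s)\zeta(s-2iT)N^{s-1}ds+O(X^{-1}).
\end{equation*}
For $|s|\le X^\eps$ on this line we have $\zeta(s-2iT)=\sum_{n\le X}n^{-s+2iT}+O(X^{-1/2})$, by Theorem 4.11 of \cite{Titchmarsh}. For the terms with $n>X^{2/3}$ we move to $\re(s)=3/4$. The mean value theorem for Dirichlet polynomials then shows that their contribution has $L^2$ norm $O(X^{-7/24+\eps})$. The remaining terms give
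\begin{equation*}
 \mathcal S(T)=\frac1N\sum_{n\le X^{2/3}}n^{2iT}W(n/N).
\end{equation*}
The same argument, with the lines $\re(s)=1/4$ for $n\le\sqrt X$ and $\re(s)=3/4$ for $n>\sqrt X$, shows that $\|\mathcal S\|_2\ll X^{-1/4}$. By Perron's formula and the Vinogradov--Korobov zero-free region,
\begin{equation*}
 \frac1{\zeta(1-2iT)}=\mathcal A(T)+o(1),\qquad\mathcal A(T)=\sum_{d\le X^{1/10}}\frac{\mu(d)}{d^{1-2iT}},
\end{equation*}
uniformly in $T$, where the $o(1)$ is smaller than any power of $1/\log X$. Together with Theorem \ref{thm:meansquare}, this gives
\begin{equation}
\label{eq:approx}
 \|I-M-4\re(\mathcal A\mathcal S)\|_2\ll X^{-1/4}/\log X.
\end{equation}

\subsection{The variance}
Let $\Phi$ be a fixed smooth function with support in $[1/2,3]$. We integrate
\begin{equation*}
 \big(4\re(\mathcal A\mathcal S)\big)^2=8|\mathcal A\mathcal S|^2+8\re(\mathcal A\mathcal S)^2
\end{equation*}
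against $\Phi(T/X)$. The product $\mathcal A\mathcal S$ is a sum of terms $(dn)^{2iT}$ with $dn\le X^{23/30}$. By \eqref{eq:Wbound} and repeated integration by parts, every oscillatory term is negligible. In $(\mathcal A\mathcal S)^2$ there remains only $N^{-2}W(1/N)^2\ll X^{-3/4}$. In $|\mathcal A\mathcal S|^2$ there remains
\begin{equation}
\label{eq:Zdiagonal}
 \frac1N\sum_{d,e\le X^{1/10}}\frac{\mu(d)\mu(e)}{de}\cdot\frac1N\sum_{k\le X^{2/3}/\max(d',e')}W(e'k/N)\overline{W(d'k/N)},
\end{equation}
where $d'=d/(d,e)$ and $e'=e/(d,e)$. By \eqref{eq:Wbound} and Cauchy's inequality, the expression $N^{-1}\sum_k$ is $O((d'e')^{-1/2})$. For fixed $d$ and $e$ it is a Riemann sum, and tends to
\begin{equation*}
 \int_0^\infty W(e'y)\overline{W(d'y)}dy=\frac{1}{2\pi\sqrt{d'e'}}\intR|\kappa(\tfrac12+ix)|^2(d/e)^{ix}dx.
\end{equation*}
Moreover, we have the absolutely convergent expansion
\begin{equation*}
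 \sum_{d,e\ge1}\frac{\mu(d)\mu(e)(d,e)}{(de)^{3/2}}\Big(\frac de\Big)^{ix}=\prod_p\Big(1-\frac{2\cos(x\log p)}{p^{3/2}}+\frac1{p^2}\Big),
\end{equation*}
in which every factor is positive. Note also that $|\kappa(\frac12+ix)|^2=|\psi^*(\frac12+ix)\xi(\frac12+ix)|^2e^{\pi x/2}$. By dominated convergence, $8$ times \eqref{eq:Zdiagonal} is $(\frac12V(\psi)+o(1))T^{-1/2}$. Hence by \eqref{eq:approx},
\begin{equation*}
 \int|I-M|^2\Phi(T/X)dT=\frac{V(\psi)}{2}\int\Phi(T/X)\frac{dT}{T^{1/2}}+o(X^{1/2}).
\end{equation*}
We obtain \eqref{eq:variance} by approximating the characteristic function of $[1,2]$ from above and below, and summing dyadically. Finally, $V(\psi)>0$ because $\psi^*$ is a nonzero entire function.

\subsection{The Omega-result}
We use Harper's theorem on low moments of zeta sums (Theorem 2 of \cite{Harper}, with $q=3/4$). It gives, for $1\le y\le X$,
\begin{equation*}
 \Big\|\sum_{n\le y}n^{2iT}\Big\|_{3/2}\ll\frac{y^{1/2}}{(\log\log(10\min(y,X/y)))^{1/4}}.
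\end{equation*}
By partial summation, \eqref{eq:Wbound} and Minkowski's inequality, it follows that $\|\mathcal S\|_{3/2}\ll X^{-1/4}(\log\log X)^{-1/4}$. The mean value theorem applied to $\mathcal A^2$ gives $\|\mathcal A\|_3\ll\|\mathcal A\|_4\ll1$. Thus H\"older's inequality and \eqref{eq:approx} show that
\begin{equation}
\label{eq:first}
 \|I-M\|_1\ll X^{-1/4}(\log\log X)^{-1/4}.
\end{equation}
On the other hand, \eqref{eq:variance} gives $X^{-1/2}\ll\|I-M\|_2^2\le\|I-M\|_1\|I-M\|_\infty$. Comparing this with \eqref{eq:first} yields \eqref{eq:omega}, and completes the proof of Theorem \ref{thm:variance}.

\begin{thebibliography}{CTZ}
\bibitem[B]{Bourgain} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. 30 (2017), 205--224.
\bibitem[CTZ]{CTZ} H. Christianson, J. Toth and S. Zelditch, \emph{Quantum ergodic restriction for Cauchy data: interior QUE and restricted QUE}, Math. Res. Lett. 20 (2013), 465--475.
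\bibitem[DI]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.
\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, \emph{Quantum ergodicity for restrictions to hypersurfaces}, Nonlinearity 26 (2013), 35--52.
\bibitem[GR]{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 6th ed., Academic Press, 2000.
\bibitem[H]{Harper} A. J. Harper, \emph{The typical size of character and zeta sums is $o(\sqrt x)$}, arXiv:2301.04390.
\bibitem[HL]{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. 140 (1994), 161--181.
\bibitem[I1]{Iw1} H. Iwaniec, \emph{Fourier coefficients of cusp forms and the Riemann zeta-function}, S\'eminaire de Th\'eorie des Nombres de Bordeaux (1979--1980), Exp. 18.
\bibitem[I2]{Iw2} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.
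\bibitem[JY]{JY} J. Jung and M. P. Young, \emph{Sign changes of the Eisenstein series on the critical line}, Int. Math. Res. Not. (2019), 641--672.
\bibitem[J]{Jutila} M. Jutila, \emph{The spectral mean square of Hecke $L$-functions on the critical line}, Publ. Inst. Math. (Beograd) 76(90) (2004), 41--55.
\bibitem[JM]{JM} M. Jutila and Y. Motohashi, \emph{Uniform bound for Hecke $L$-functions}, Acta Math. 195 (2005), 61--115.
\bibitem[LS]{LS} W. Luo and P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on $PSL_2(\mathbb Z)\backslash\mathbb H^2$}, Publ. Math. IH\'ES 81 (1995), 207--237.
\bibitem[MV]{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $GL_2$}, Publ. Math. IH\'ES 111 (2010), 171--271.
\bibitem[RS]{RS} Z. Rudnick and P. Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. 161 (1994), 195--213.
\bibitem[SZ]{SZ} Q. Sun and Q. Zhang, \emph{Restricted quantum unique ergodicity under generalized Lindel\"of conjecture}, arXiv:2611.10676.
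\bibitem[T]{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.
\bibitem[TZ]{TZ} J. Toth and S. Zelditch, \emph{Quantum ergodic restriction theorems: manifolds without boundary}, Geom. Funct. Anal. 23 (2013), 715--775.
\bibitem[Y1]{Y1} M. P. Young, \emph{The quantum unique ergodicity conjecture for thin sets}, Adv. Math. 286 (2016), 958--1016; arXiv:1306.1554.
\bibitem[Y2]{Y2} M. P. Young, \emph{Equidistribution of Eisenstein series on geodesic segments}, Adv. Math. 340 (2018), 1166--1218.
\bibitem[Z]{Zagier} D. Zagier, \emph{The Rankin--Selberg method for automorphic functions which are not of rapid decay}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 415--437.
\end{thebibliography}
\end{document}
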